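\documentclass[12pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{mathptmx}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\def\eps{\varepsilon}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\1{{\mathbf 1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bs}{\bar{s}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof.]{\textbf{#1} }{\hfill $\blacksquare$}

\begin{document}

\title{A short proof of the convergence of the height process of a branching population with interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dram\'e and Pardoux showed that the rescaled height process of a continuous time branching population with interaction converges to the height process of a generalized, possibly discontinuous, continuous state branching process. We give a short proof under the same assumptions. It rests on a maximal inequality for the small jumps and on an $L^1$ estimate for the local times.
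\end{abstract}

\section{Introduction}

A continuous state branching process (CSBP) describes a very large population of very small individuals who reproduce independently of one another. Its genealogy is coded by the height process of Le Gall and Le Jan \cite{LGLJ}, which Duquesne and Le Gall \cite{DLG} identified as the scaling limit of the contours of Galton--Watson forests.

When the individuals compete or cooperate, the linear drift of the CSBP becomes a nonlinear function $f$, and the height process $H$ acquires the drift $f'(L_s(H_s))$, where $L$ is its own local time. For populations with continuous paths this was worked out by Le, Pardoux and Wakolbinger \cite{LePW} and by Ba and Pardoux \cite{BP}. In the presence of jumps, the genealogy was constructed by Berestycki, Fittipaldi and Fontbona \cite{BFF} through pruning, and by Li, Pardoux and Wakolbinger \cite{LiPW} through a stochastic equation. Dram\'e and Pardoux \cite{DP}, building on \cite{DPS}, then proved that the solution of this equation is the limit of the height processes $H^N$ of discrete interacting populations. Dram\'e \cite{Dr} later treated the case without interaction by Poisson sampling. With both jumps and interaction, the proof in \cite{DP} is the only one that we know.

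That proof begins by removing the interaction. The convergence of $H^N$ is obtained from fluctuation estimates and a Dini type argument of \cite{LiPW}. The local times $L^N$ are then shown to be tight in the Skorohod space, and random changes of the level variable give the convergence of $L^N_s(H^N_s)$. Finally the interaction is restored by passing to the limit in Girsanov densities.

Here we work directly with the interacting model, and replace these steps by two observations. First, the square of the mass which small birth events leave waiting to be explored is dominated by a martingale plus the sum of the squares of those events. Optional stopping then shows that $H^N$ is uniformly close to a continuous functional of its driving process (Lemma \ref{le:small}). Second, the integrated drift equals $\int f(L_s(t))dt$. Hence we never need $L^N_s(H^N_s)$ to converge. It suffices that $L^N_s$ converges in $L^1(dt)$ for fixed $s$, and this follows from Fubini's theorem applied to a discrete Tanaka formula (Proposition \ref{pr:L}). The main result is Theorem \ref{th:main}, which contains the main theorem of \cite{DP} (Theorem 4.4 of the arXiv version). No result of \cite{DP} is used.

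Several ingredients are borrowed. The model and the truncation of $f$ are those of \cite{DP}, and the identities of Lemma \ref{le:path} are variants of identities in \cite{LePW,DP}. The measure $\rho$ below is a discrete form of the exploration process of \cite{LGLJ}, see also Limic \cite{Lim}. The rewriting of the drift is an instance of the occupation formula, a familiar tool for local time drifts and Ray--Knight theorems, see \cite{NRW,LLZ}.

One point in the statement needs care. In \cite{DP}, $H^N$ and $H$ are treated as solutions on the whole half--line. This is correct for the logistic interaction. But for $f(u)=-u^3$, say, the entire infinite forest can be explored in finite time, as the results of Le and Pardoux \cite{LP} suggest. We set the height processes equal to $0$ after that time, and prove the convergence in this case too.

Section 2 describes the limiting equation. Section 3 introduces the discrete model and contains the two estimates. Section 4 proves the theorem, first for a bounded $f'$ and then in general. The Appendix is needed only when the exploration can end in finite time.

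We write $\N=\{1,2,\ldots\}$ and $\R_+=[0,\infty)$. The spaces $\CC$ and $\DD$ of continuous and of c\`adl\`ag real functions on $\R_+$ carry the locally uniform and the Skorohod topology. Convergence in law is denoted by $\Rightarrow$, and $C$ is a constant which does not depend on $N$.

\section{The limiting height process}

Throughout the paper, the constant $c$ and the measure $\mu$ on $(0,\infty)$ satisfy
\[ ({\bf H}):\quad c>0,\qquad \int_0^\infty(z\wedge z^2)\mu(dz)<\infty, \]
and the interaction function satisfies, for some $\theta>0$,
\begin{equation}\label{hypf}
f\in\CC^1(\R_+),\qquad f(0)=0,\qquad f'\le\theta .
\end{equation}

\subsection{The case without interaction}

Let $B$ be a standard Brownian motion, $\Pi$ an independent Poisson random measure with mean $ds\,\mu(dz)$, and $\overline\Pi$ the compensated measure. The L\'evy process
\begin{equation}\label{Y}
Y_s=\sqrt{2c}\,B_s+\int_0^s\int_0^\infty z\,\overline\Pi(dr,dz)
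\end{equation}
satisfies $\E e^{i\lambda Y_s}=e^{s\Psi(\lambda)}$, with $\Psi(\lambda)=-c\lambda^2+\int(e^{i\lambda z}-1-i\lambda z)\mu(dz)$. For $y\in\DD$ and $\delta\ge0$, set
\[ \Phi_\delta(y)_s=y_s-\inf_{[0,s]}y-\sum_{r\le s,\ \Delta y_r>\delta}\Big(\inf_{[r,s]}y-y_{r-}\Big)^+ . \]
The terms of the sum are jumps of the monotone function $r\mapsto\inf_{[r,s]}y$, so the sum converges, and $\Phi_\delta(y)\downarrow\Phi_0(y)$ pointwise as $\delta\downarrow0$. For $\delta>0$, the map $\Phi_\delta:\DD\to\DD$ is continuous at every $y$ which has no jump of size exactly $\delta$. Indeed it commutes with time changes, and if $y^n\to y$ uniformly on a compact interval, then the jumps of $y^n$ larger than $\delta$ eventually occur at the same finitely many times as those of $y$.

The height process of $Y$ is $H=\Phi_0(Y)/c$, see \cite{LiPW}. It is continuous, and it has a \emph{local time}: a jointly measurable field $L_s(t)$, continuous and nondecreasing in $s$, such that
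\begin{equation}\label{occ}
\int_0^s\phi(H_r)dr=\int_0^\infty\phi(t)L_s(t)dt\qquad\text{for all $s\ge0$ and all Borel $\phi\ge0$}
\end{equation}
(Theorem 1.4.3 and Proposition 1.3.3 in \cite{DLG}). We use these facts only to define the limit.

\subsection{The case with interaction}

The equation of \cite{LiPW,DP} is
\begin{equation}\label{sde}
cH=\Phi_0(Z),\qquad Z_s=Y_s+\int_0^sf'(L_r(H_r))dr,
\end{equation}
where $H$ is continuous with local time $L$, and $Z$ is adapted to a filtration in which $Y$ is the L\'evy process \eqref{Y}. (The letter $Y$ serves for both $Y$ and $Z$ in \cite{DP}. The infima are those of the drifted process, as in \cite{LiPW}.) By \eqref{occ}, a monotone class argument and the chain rule,
\[ \int_0^sf'(L_r(H_r))dr=\int_0^\infty dt\int_0^sf'(L_r(t))\,d_rL_r(t)=\int_0^\infty f(L_s(t))dt . \]
So a solution of \eqref{sde} also solves
\begin{equation}\label{sde2}
cH=\Phi_0(Z),\qquad Z_s=Y_s+\int_0^\infty f(L_s(t))dt .
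\end{equation}
In \eqref{sde2} we ask only that $H$ be continuous and that the $L_s$ be densities as in \eqref{occ}.

\begin{proposition}\label{pr:uniq}
Let $f'$ be bounded. Then \eqref{sde} has a weak solution $(Z,H)$, and every solution of \eqref{sde2} has the same law as this one. On bounded time intervals the laws of $Z$ and $Y$ are equivalent.
\end{proposition}
\begin{proof}
For $r<s$, $L_s-L_r$ is a.e. nonnegative and has integral $s-r$. Hence $s\mapsto\int f(L_s(t))dt$ is Lipschitz with constant $\|f'\|_\infty$. Since $H$ and its occupation measures are nonanticipating measurable functionals of $Z$, taking a left derivative puts \eqref{sde2} in the form $dZ_s=b(s,Z)ds+dY_s$, for a fixed bounded nonanticipating functional $b$. By Girsanov's theorem applied to $B$, the law of any solution $Z$ on $[0,s]$ has the density
\begin{equation}\label{dens}
\exp\Big(\frac1{\sqrt{2c}}\int_0^sb(r,Y)dB_r-\frac1{4c}\int_0^sb(r,Y)^2dr\Big)
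\end{equation}
with respect to the law of $Y$. Conversely this density defines a solution. Its height process has a local time by absolute continuity, so it solves \eqref{sde}.
\end{proof}

For a general $f$ the solution is obtained by localization, as in \cite{LiPW,DP}. For $K\in\N$ let
\[ f_K(u)=\int_0^uf'\big(v\wedge(K+1)\big)dv,\qquad \tau_K=\inf\{s:\ \operatorname*{ess\,sup}_tL_s(t)>K\}. \]
The densities \eqref{dens} for $f_K,f_{K+1},\ldots$ agree up to time $\tau_K$. By Kolmogorov's theorem there is a pair $(Z,H)$, defined up to the time $\zeta=\lim_K\tau_K$, such that for each $K$ the law of $(\tau_K,Z_{\cdot\wedge\tau_K})$ is the same as for $f_K$. This is \emph{the solution} of \eqref{sde}. By the same Girsanov argument, any solution on $\R_+$ with a locally bounded local time has this law. If $\zeta<\infty$, we set $H_s=0$ for $s\ge\zeta$.

\section{The discrete approximation and two estimates}

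As in \cite{DP}, we fix a sequence $\delta_N\downarrow0$ such that
\[ ({\bf A}):\quad N^{-1}\int_{\delta_N}^\infty\mu(dz)\to0 . \]

\subsection{The discrete population}

Let $\xi_z$ be a Poisson variable with mean $Nz$, and let $\nabla_{\!N}f(u)=N[f(u+1/N)-f(u)]$. Define a finite measure $\mu_N$ on $\N/N$ and numbers $d_N$, $\beta_j$, $\gamma_j$ ($j\in\N$) by
\begin{gather*}
\int\phi\,d\mu_N=\int_{\delta_N}^\infty\E\Big[\phi\Big(\frac{\xi_z-a}N\Big);\,\xi_z\ge2\Big]\mu(dz),\qquad
d_N=cN+\frac1N\int_{\delta_N}^\infty(e^{-Nz}-1+Nz)\mu(dz),\\
\beta_j=\Big(\nabla_{\!N}f\Big(\frac{j-a'}N\Big)\Big)^+,\qquad \gamma_j=\Big(\nabla_{\!N}f\Big(\frac{j-1}N\Big)\Big)^- .
\end{gather*}
Here $a\in\{0,1\}$ and $a'\in\{1/2,1\}$ are fixed. They appear because \cite{DP} has two slightly different conventions. Its population process corresponds to $a=a'=1$, while its equation for $H^N$, read literally, corresponds to $a=0$, $a'=1/2$. Our proof covers both.

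Each individual has mass $1/N$. Those alive at time $t$ are ranked from left to right, and newborns are placed immediately to the right of their mother. The individual of rank $j$ dies at rate $d_N+\gamma_j$. She gives birth to a \emph{litter} of mass $z$, that is to $Nz$ children, at rate $\nu_j(dz)/N$, where
\[ \nu_j=N(cN+\beta_j)\delta_{1/N}+\mu_N . \]
For $x\in\N$, let $X^{N,x}_t$ be the mass at time $t$ of the population issued from $Nx$ ancestors. It is a Markov chain whose downward jumps have size $1/N$, and whose drift at $u\in\N/N$ is
\[ g_N(u)=\frac1N\sum_{j\le Nu}(\alpha_N+\beta_j-\gamma_j),\qquad\text{where }\ \alpha_N=cN+\int z\,\mu_N(dz)-d_N . \]

\begin{lemma}\label{le:rates}
(i) $\int\phi\,d\mu_N\to\int\phi\,d\mu$ for every continuous $\phi$ with $|\phi(z)|\le C(z\wedge z^2)$.

(ii) $d_N/N\to c$ and $\alpha_N\to0$.

(iii) $0\le\beta_j\le\theta$ and $|g_N(u)-f(u)|\le\big(|\alpha_N|+\theta\wedge\omega(1/N)\big)u$, where $\omega\le\infty$ is the modulus of continuity of $f'$ on $\R_+$.
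\end{lemma}
\begin{proof}
We have $\xi_z/N\to z$ in $L^2$, $\E\xi_z=Nz$, and $\E[\xi_z^2;\xi_z\ge2]\le2\E[\xi_z(\xi_z-1)]=2N^2z^2$. So (i) follows by dominated convergence. So does $d_N/N\to c$, because $N^{-2}(e^{-Nz}-1+Nz)\le z^2\wedge(z/N)$. Since $\E(\xi_z-1)^+=e^{-Nz}-1+Nz$, we have $\alpha_N=\frac{1-a}N\int_{\delta_N}^\infty\P(\xi_z\ge2)\mu(dz)$, which tends to $0$ by $({\bf A})$. Finally, if $a'=1$ the sum telescopes and $g_N(u)=f(u)+\alpha_Nu$. Taking $a'=1/2$ changes each $\beta_j$ by at most $\theta\wedge\omega(1/N)$.
\end{proof}

From now on $N$ is so large that $|\alpha_N|\le1$, and we set
\[ \kappa=\theta+1,\qquad c_N=(d_N+\kappa)/N\to c . \]
Since $g_N(u)\le\kappa u$, the process $e^{-\kappa t}X^{N,x}_t$ is a nonnegative supermartingale. Therefore
\begin{equation}\label{supX}
\P\Big(\sup_{t\le T}X^{N,x}_t>K\Big)\le xe^{\kappa T}/K .
\end{equation}

\subsection{The discrete height process}

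To build the population, give each rank $j$ a Poisson clock for deaths and a marked Poisson clock for births, all independent. A clock acts on the individual who has that rank just before it rings. Using the same clocks for all $x$ yields a planar forest with infinitely many trees.

The height process $H^N$ runs around this forest from left to right, with slope $2NV_s$, where $V_s=\pm1$ is right--continuous. It climbs the life line of an individual up to her death. It then descends that line, and whenever it meets a litter it explores the subtrees of the children one after the other. Let $J_s$ be the rank, at level $H^N_s$, of the individual visited at time $s$.

The crossings of a level $t$ alternate, and the $j$th upcrossing and the $j$th downcrossing both follow the individual of rank $j$. The former reads the death clock of rank $j$ at $t$, and the latter reads the birth clock. Thus each portion of each clock is read at most once, at speed $2N$, in an order dictated by what has already been read. Consequently, in the filtration of the exploration:
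\begin{itemize}
\item while $V=+1$, a death occurs at rate $2N(d_N+\gamma_{J_s})$, and $V$ switches to $-1$;
\item while $V=-1$, a litter of mass $z$ is met at rate $2\nu_{J_s}(dz)$; then $V$ switches to $+1$, and $H^N$ is reflected upwards at its next $Nz-1$ returns to the current level;
\item $H^N$ starts from $0$ and is reflected there.
\end{itemize}
These are the dynamics which define $H^N$ in \cite{DP}.

Let $L^N_s(t)$ be $1/N$ times the number of upcrossings of $t$ before time $s$. Each crossing contributes $1/(2N)$ to the occupation density of $H^N$ on $[0,s]$, which is therefore $L^N_s(t)-\frac1{2N}\1_{\{t<H^N_s\}}$. In particular $\int L^N_s(t)dt\le2s$. The time $S^N_x$ needed to explore the first $Nx$ trees satisfies
\begin{equation}\label{RK}
S^N_x=\int_0^\infty X^{N,x}_tdt,\qquad\text{and}\qquad L^N_s(t)\le X^{N,x}_t\ \text{ for $s\le S^N_x$ and a.e. $t$}.
\end{equation}
If $\zeta^N=\lim_xS^N_x$ is finite, we set $H^N_s=0$ for $s\ge\zeta^N$. This keeps $H^N$ Lipschitz.

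Call a child \emph{waiting} if her litter has been met but the exploration of her subtree has not begun. Writing $h_i$ for the birth level of $i$, we record what remains to be explored in the measure
\[ \rho_s(dt)=c_N\1_{[0,H^N_s]}(t)dt+\frac1N\1_{\{V_s=+1\}}\delta_{H^N_s}(dt)+\frac1N\sum_{i\text{ waiting}}\delta_{h_i}(dt), \]
whose total mass is denoted by $|\rho_s|$. Let $\ell_s$ be $1/N$ times the number of trees begun during $[0,s]$, and
\[ Z^N_s=c_NH^N_s+(\text{mass of the litters met during }[0,s])-\frac1N(\text{number of deaths during }[0,s]). \]
For $\delta>0$, call a litter \emph{small} if its mass is at most $\delta$. Let $W^\delta_s$ be the mass of the waiting children from small litters, and let $n^\delta_s$ be the number of other litters met during $[0,s]$.

\begin{lemma}\label{le:path}
We have $S^N_x=\inf\{s:Z^N_s\le-x\}$, and for $s<\zeta^N$,
\begin{gather}
c_NH^N_s\le|\rho_s|=Z^N_s+\ell_s,\qquad 0<\ell_s+\inf_{[0,s]}Z^N\le\frac1N,\label{mass}\\
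\big|c_NH^N_s-\Phi_\delta(Z^N)_s\big|\le W^\delta_s+\frac{1+n^\delta_s}N,\label{HPhi}\\
\rho_s((t,\infty))=L^N_s(t)+\int_0^s\1_{\{H^N_r>t\}}dZ^N_r\qquad\text{for a.e. }t>0.\label{tanaka}
\end{gather}
\end{lemma}
\begin{proof}
The measure $\rho$ changes in three ways only. The signed mass $dZ^N_s$ is added at level $H^N_s$. An atom $1/N$ travels upwards with $H^N$ while $V=+1$. An atom $1/N$ is added at $0$ when a tree begins. (Nothing changes when a waiting child takes her turn.) This gives \eqref{tanaka} and $|\rho|=Z^N+\ell$. As $|\rho|$ is positive, and equals $1/N$ when a tree begins, the rest of \eqref{mass} and the formula for $S^N_x$ follow.

Consider a litter met at time $r$, and let $w_r(s)$ be its waiting mass at time $s\ge r$, which is nonincreasing in $s$. While the litter is being explored, $Z^N_s-Z^N_{r-}=|\rho_s|-|\rho_{r-}|$ is at least $w_r(s)$, and it equals $w_r(s)+1/N$ each time one of the children takes her turn. It equals $0$ when the litter is finished. Hence
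\[ 0\le\Big(\inf_{[r,s]}Z^N-Z^N_{r-}\Big)^+-w_r(s)\le\frac1N\qquad\text{for all }s\ge r . \]
Now $c_NH^N_s=Z^N_s+\ell_s-\frac1N\1_{\{V_s=+1\}}-W^\delta_s-\sum w_r(s)$, where the sum is over the $n^\delta_s$ litters which are not small. With \eqref{mass}, this proves \eqref{HPhi}.
\end{proof}

Write $Z^N=Y^N+A^N$, where $Y^N$ is the compensated sum of the jumps of $Z^N$. From the rates above,
\begin{equation}\label{AN}
\frac{dA^N_s}{ds}=2(\kappa-\gamma_{J_s})\1_{\{V_s=+1\}}+2(\alpha_N+\beta_{J_s}-\kappa)\1_{\{V_s=-1\}}\ \le\ 2\kappa\1_{\{V_s=+1\}} .
\end{equation}
The constant $c_N$ was chosen so as to get this inequality.

\subsection{Passing to the limit in the equation for $H^N$}

\emph{In the rest of Section 3, $f'$ is bounded and uniformly continuous.} Then $\zeta^N=\infty$, since the rates are bounded for each $N$, and the $A^N$ are Lipschitz, uniformly in $N$.

By Lemma \ref{le:rates}, the intensity of the jumps of $Z^N$ integrates $|z|\wedge z^2$ to at most $C$. Treat the jumps of size at most $1$ by Doob's $L^2$ inequality and the others by their first moment. For any predictable $u$ with values in $[0,1]$, we get
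\begin{equation}\label{basic}
\E\sup_s\Big|\int_0^su\,dY^N\Big|+\E\sup_s\Big|\int_0^su\,dZ^N\Big|\le C(m+\sqrt m),\qquad m=\E\int_0^\infty u_rdr .
\end{equation}
In particular, by \eqref{mass}, for every $\bs>0$,
\begin{equation}\label{apriori}
\sup_N\E\sup_{s\le\bs}\big(H^N_s+|\rho_s|\big)<\infty .
\end{equation}

\begin{lemma}\label{le:levy}
The sequence $(Y^N,A^N)$ is tight in $\DD\times\CC$. For any limit point $(Y,A)$, $Y$ is the L\'evy process \eqref{Y} in the filtration generated by $(Y,A)$.
\end{lemma}
\begin{proof}
Inequality \eqref{basic}, with $u$ the indicator of a stochastic interval, gives Aldous's criterion (Theorem 16.10 in \cite{Bill}) for $Y^N$. Tightness follows. Fix $\lambda\in\R$, let $\chi(z)=e^{i\lambda z}-1-i\lambda z$, and set
\[ \Psi^N_s=2\int_0^s\Big(\1_{\{V_r=+1\}}N(d_N+\gamma_{J_r})\chi(-1/N)+\1_{\{V_r=-1\}}\int\chi\,d\nu_{J_r}\Big)dr . \]
By Lemma \ref{le:rates}, the coefficients of the two indicators converge, uniformly in the rank, to $-c\lambda^2/2$ and to $-c\lambda^2/2+\int\chi\,d\mu$. Moreover $2\int_0^s\1_{\{V_r=\pm1\}}dr=s\pm H^N_s/(2N)$. So $\Psi^N_s\to s\Psi(\lambda)$ in probability, by \eqref{apriori}. The martingales $\exp(i\lambda Y^N_s-\Psi^N_s)$ are bounded on compact intervals, uniformly in $N$. Hence $\exp(i\lambda Y_s-s\Psi(\lambda))$ is a martingale in the filtration of $(Y,A)$, for every $\lambda$. This is the claim.
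\end{proof}

We come to the first of the two estimates.

\begin{lemma}\label{le:small}
For all $\delta,\bs,T>0$ and $\eps>1/N$,
\[ \P\Big(\sup_{s\le\bs}W^\delta_s>\eps,\ \sup_{s\le\bs}H^N_s\le T\Big)\le\frac{2\bs\,e^{\kappa T}}{\eps(\eps-1/N)}\int_{(0,\delta]}z^2\mu_N(dz). \]
\end{lemma}
\begin{proof}
Let $G_s=\int e^{-\kappa t}\rho_s(dt)$. By the description of the changes of $\rho$ in the proof of Lemma \ref{le:path}, and by \eqref{AN},
\begin{equation}\label{G}
dG_s-d\ell_s=e^{-\kappa H^N_s}\big(dZ^N_s-2\kappa\1_{\{V_s=+1\}}ds\big)\le e^{-\kappa H^N_s}dY^N_s .
\end{equation}
For a waiting child $i$, consider the part of $\rho_s$ which must be cleared before her turn. It consists of the Lebesgue part above $h_i$, the travelling atom, and the atoms of the waiting children who will be explored before her. Let $D_i(s)$ be the integral of $e^{-\kappa t}$ against this part. As long as $i$ waits, $\ell$ and the rest of $\rho$ do not change, so $dD_i=dG-d\ell$. When her turn comes, $D_i=0$. Set
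\[ F_s=\frac1N\sum_iD_i(s), \]
where the sum is over the $NW^\delta_s$ waiting children from small litters.

The $k$th of these children to be explored has at least $k-1$ atoms ahead of her, all at levels at most $H^N_s$. Hence
\begin{equation}\label{Flow}
F_s\ge\tfrac12e^{-\kappa H^N_s}\,W^\delta_s\,(W^\delta_s-1/N)\ge0 .
\end{equation}
On the other hand, a small litter of $k$ children creates new terms in $F$, whose sum is at most $k(k-1)/(2N^2)$. With \eqref{G} this gives
\[ F_s\le\int_0^sW^\delta_{r-}e^{-\kappa H^N_r}dY^N_r+\frac12\sum_{r\le s}(\Delta Z^N_r)^2\1_{\{1/N<\Delta Z^N_r\le\delta\}} . \]
Let $\sigma=\bs\wedge\inf\{s:W^\delta_s>\eps\}$. Up to time $\sigma$ the integrand is bounded, so the stochastic integral stopped at $\sigma$ has mean zero. Therefore $\E F_\sigma\le\bs\int_{(0,\delta]}z^2\mu_N(dz)$. We conclude by \eqref{Flow} and Markov's inequality.
\end{proof}

\begin{proposition}\label{pr:H}
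The sequence $(Y^N,A^N,H^N)$ is tight in $\DD\times\CC\times\CC$. Any limit point $(Y,A,H)$ satisfies $cH=\Phi_0(Z)$, where $Z=Y+A$.
\end{proposition}
\begin{proof}
For $N>1/\delta$ we have $\E n^\delta_{\bs}\le2\bs\mu_N((\delta,\infty))$, which is bounded in $N$. For $\delta\le1/2$, Lemma \ref{le:rates} gives $\limsup_N\int_{(0,\delta]}z^2\mu_N(dz)\le\int_{(0,2\delta]}z^2\mu(dz)$. So \eqref{HPhi}, \eqref{apriori} and Lemma \ref{le:small} show that, for all $\eps,\bs>0$,
\begin{equation}\label{close}
\lim_{\delta\to0}\limsup_{N\to\infty}\P\Big(\sup_{s\le\bs}\big|c_NH^N_s-\Phi_\delta(Z^N)_s\big|>\eps\Big)=0 .
\end{equation}
Take a subsequence along which $(Y^N,A^N)\Rightarrow(Y,A)$. Whenever $\mu(\{\delta\})=0$, we have jointly $\Phi_\delta(Z^N)\Rightarrow\Phi_\delta(Z)$. By \eqref{close}, $c_NH^N$ is uniformly approximated by tight sequences. So $H^N$ is tight in $\DD$, and also in $\CC$ since its paths are continuous. For any joint limit, \eqref{close} shows that $\sup_{s<\bs}|cH_s-\Phi_\delta(Z)_s|\to0$ in probability as $\delta\to0$ along such values. Since $\Phi_\delta(Z)\downarrow\Phi_0(Z)$, the result follows.
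\end{proof}

\subsection{Convergence of the local times}

Here is the second estimate. Note that $L^N$ is a functional of $H^N$.

\begin{proposition}\label{pr:L}
Suppose that, along a subsequence, the $H^N$ are realized on one probability space so that $H^N\to H$ a.s. in $\CC$. Then for each $s$, the occupation measure of $H$ on $[0,s]$ a.s. has a density $L_s$, and $\int_0^\infty|L^N_s(t)-L_s(t)|dt\to0$ in probability.
\end{proposition}
\begin{proof}
Fix $s,T>0$ and let $0<h\le1$. By \eqref{tanaka}, for a.e. $t$,
\[ L^N_s(t)-L^N_s(t+h)=\rho_s((t,t+h])-\int_0^s\1_{\{t<H^N_r\le t+h\}}dZ^N_r . \]
Let $m(t)=\E\int_0^s\1_{\{t<H^N_r\le t+h\}}dr$. By Fubini's theorem, $\int m(t)dt\le hs$ and $\int\rho_s((t,t+h])dt\le h|\rho_s|$. So \eqref{basic}, \eqref{apriori} and the Cauchy--Schwarz inequality give
\begin{equation}\label{shift}
\E\int_0^T|L^N_s(t)-L^N_s(t+h)|dt\le h\,\E|\rho_s|+C\big(hs+\sqrt{Ths}\big)\le C\sqrt h .
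\end{equation}
For $y\in\CC$ let $\Lambda_h(y)(t)=h^{-1}\int_0^s\1_{\{t<y_r\le t+h\}}dr$. The map $\Lambda_h:\CC\to L^1(dt)$ is bounded and continuous. Moreover $\Lambda_h(H^N)(t)$ is within $1/(2N)$ of the average of $L^N_s$ over $[t,t+h]$. Hence \eqref{shift} implies
\[ \limsup_N\E\int_0^T|L^N_s(t)-\Lambda_h(H)(t)|dt\le C\sqrt h . \]
As $h$ is arbitrary, $(L^N_s)_N$ is a Cauchy sequence in $L^1(\Omega\times[0,T])$, for every $T$. Since $L^N_s$ vanishes above $\max_{[0,s]}H^N$, it converges in probability in $L^1(\R_+)$. The occupation measures of $H^N$ converge weakly to that of $H$, so the limit is a density of the latter.
\end{proof}

\section{The convergence theorem}

\subsection{The case of a bounded derivative}

\begin{theorem}\label{th:bdd}
Suppose that $f'$ is bounded and uniformly continuous. Then $(Z^N,H^N)\Rightarrow(Z,H)$ in $\DD\times\CC$, where $(Z,H)$ is the solution of \eqref{sde}.
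\end{theorem}
\begin{proof}
By \eqref{AN}, the $j$th upcrossing and the $j$th downcrossing of $[t,t+dt]$ together contribute $(\alpha_N+\beta_j-\gamma_j)dt/N$ to $A^N$. At time $s$, the last upcrossing of $t$ is unpaired only if $t<H^N_s$. Hence $|A^N_s-\int g_N(L^N_s(t))dt|\le CH^N_s/N$, and by Lemma \ref{le:rates},
\begin{equation}\label{drift}
\Big|A^N_s-\int_0^\infty f(L^N_s(t))dt\Big|\le\frac{CH^N_s}N+2s\big(|\alpha_N|+\omega(1/N)\big).
\end{equation}
Let $(Y,A,H)$ be a limit point of $(Y^N,A^N,H^N)$. By Skorohod's representation we may assume a.s. convergence along a subsequence. Since $f$ is Lipschitz, \eqref{drift} and Proposition \ref{pr:L} give $A_s=\int f(L_s(t))dt$, a.s. for all rational $s$. The densities then exist for all $s$ by monotonicity, and the identity extends by continuity. Together with Lemma \ref{le:levy} and Proposition \ref{pr:H}, this says that $(Y+A,H)$ solves \eqref{sde2}. Proposition \ref{pr:uniq} identifies its law.
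\end{proof}

\subsection{The general case}

We now assume only \eqref{hypf}. For $x\in\N$, let $S_x=\inf\{s:Z_s\le-x\}$, with $\inf\emptyset=\infty$, and set
\[ H^x=H_{\cdot\wedge S_x},\qquad H^{N,x}=H^N_{\cdot\wedge S^N_x}. \]
These processes vanish after $S_x$ and $S^N_x$ respectively.

\begin{proposition}\label{pr:stop}
Almost surely $S_x\uparrow\zeta$ as $x\to\infty$. As $N\to\infty$, $(H^{N,x},S^N_x)_{x\in\N}\Rightarrow(H^x,S_x)_{x\in\N}$ in $(\CC\times[0,\infty])^\N$.
\end{proposition}
\begin{proof}
{\sc Step 1}. In this step $f$ is replaced by $f_K$, which satisfies \eqref{hypf} with the same $\theta$, and to which Theorem \ref{th:bdd} applies. The first passage times of $Y$ below negative levels form a subordinator (Theorem VII.1 in \cite{Ber}), which a.s. does not jump at a given level. So $S_x$ is a.s. a continuous functional of the path under the law of $Y$, and by Proposition \ref{pr:uniq} also under that of $Z$. The stated convergence therefore holds for $f_K$.

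Fix $x$ and $\bs$. Define $\tau^N_K$ from $L^N$ as $\tau_K$ was defined from $L$, and let
\[ E^N_K=\{\tau^N_K<\bs\wedge S^N_x\},\qquad E_K=\{\tau_K<\bs\wedge S_x\}. \]
Assume a.s. convergence in Theorem \ref{th:bdd}. On $E_K$ there is a rational $s<\bs\wedge S_x$ such that $L_s>K$ on a set of positive measure. By Proposition \ref{pr:L}, it follows that $\P(E_K\setminus E^N_K)\to0$. By \eqref{RK}, on $E^N_K$ either $\sup_{t\le T}X^{N,x}_t>K$ or $\sup_{s\le\bs}H^N_s\ge T$. Finally $cH_s\le Z_s-\inf_{[0,s]}Z\le2\sup_{[0,s]}|Y|+\theta s$. With \eqref{supX} we obtain, for every $T$,
\[ \P(E_K)\le\limsup_N\P(E^N_K)\le\frac{xe^{\kappa T}}K+\P\Big(2\sup_{[0,\bs]}|Y|+\theta\bs\ge cT\Big). \]
Thus $\P(E_K)$ and $\limsup_N\P(E^N_K)$ tend to $0$ as $K\to\infty$.

{\sc Step 2}. The event $E_K$ depends only on $(\tau_K,Z_{\cdot\wedge\tau_K})$, so it has the same probability for $f$ as for $f_K$. Hence $\zeta\ge S_x$ a.s. for all $x$. Conversely $\sup_xS_x\ge\tau_K$ for all $K$, since $Z_{\cdot\wedge\tau_K}$ is locally bounded. So $S_x\uparrow\zeta$.

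Before $\tau^N_K$ only ranks $j\le NK$ are visited, and their rates are the same for $f$ and $f_K$. So replacing $f_K$ by $f$ changes the law of $(H^{N,y}_{\cdot\wedge\bs},S^N_y\wedge\bs)_{y\le x}$ by at most $\P(E^N_K)$ in total variation. Likewise it changes the law of $(H^y_{\cdot\wedge\bs},S_y\wedge\bs)_{y\le x}$ by at most $\P(E_K)$. It remains to let $N\to\infty$ and then $K\to\infty$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Assume $({\bf H})$ and $({\bf A})$. Let $f\in\CC^1(\R_+)$ satisfy $f(0)=0$ and $f'\le\theta$. Then $H^N\Rightarrow H$ in $\CC$ as $N\to\infty$, where $H$ is the solution of \eqref{sde}.
\end{theorem}
\begin{proof}
By Proposition \ref{pr:stop}, $H^{N,x}\Rightarrow H^x$ for each $x$. By Theorem 3.2 in \cite{Bill}, it is then enough that for all $\eps,\bs>0$,
\begin{equation}\label{tail}
\P\Big(\sup_{[0,\bs]}|H-H^x|>\eps\Big)+\limsup_N\P\Big(\sup_{[0,\bs]}|H^N-H^{N,x}|>\eps\Big)\longrightarrow0\qquad\text{as }x\to\infty .
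\end{equation}
(This also shows that $H$ is continuous on $\R_+$.) By Proposition \ref{pr:stop} again, the left side is at most $2\P(S_x\le\bs)$, which tends to $2\P(\zeta\le\bs)$. This finishes the proof when $\zeta=\infty$ a.s., that is, whenever \eqref{sde} has a solution on all of $\R_+$, as is understood in \cite{DP}. In the remaining case, \eqref{tail} is given by Proposition \ref{pr:app} below.
\end{proof}

\section{Appendix: exploration in finite time}

Let $\varphi(u)=\kappa u-f(u)$. This function is increasing and positive on $(0,\infty)$, and by Lemma \ref{le:rates},
\begin{equation}\label{gphi}
-\varphi(u)\le g_N(u)\le2\kappa u-\varphi(u).
\end{equation}
The following integral test corresponds to the one found in \cite{LP} for the total mass of populations without jumps.

\begin{proposition}\label{pr:app}
Let $I=\int_1^\infty u\,du/\varphi(u)$. If $I=\infty$, then $\zeta=\infty$ a.s. If $I<\infty$, then \eqref{tail} holds.
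\end{proposition}
\begin{proof}
{\sc Step 1}. Suppose that $I=\infty$, and fix $\bs,R\ge1$. Write $X=X^{N,x}$ and $M_t=X_t-x-\int_0^tg_N(X_v)dv$. Let $\sigma$ be the first time at which $|M_t|>R$ or $\int_0^tX_vdv\ge\bs$. Before $\sigma$ we have $X\le x+\kappa\bs+R$, so for $N$ large all the ranks present satisfy $\gamma_j\le N$. The argument for \eqref{basic} then gives $\E\sup_{t\le\sigma}|M_t|\le C\bs$, with $C$ independent of $x$ and $R$.

Suppose that $S^N_x<\bs$ and $\sup_{t\le\sigma}|M_t|<R$. Then $\sigma=\infty$ and $X$ reaches $0$, by \eqref{RK}. Let $4R\le2^n\le x/2$. Since $X$ goes down by steps $1/N$, it passes from $2^{n+1}$ to $2^n$ during a time interval in which it stays between these values. By \eqref{gphi}, the length $l_n$ of that interval satisfies $2^n\le l_n\varphi(2^{n+1})+2R$. Hence
\[ \bs>S^N_x\ge\sum_n2^nl_n\ge\sum_{4R\le2^n\le x/2}\frac{4^n}{2\varphi(2^{n+1})} . \]
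Since $I=\infty$, this is impossible for $x$ large. For such an $x$, Proposition \ref{pr:stop} gives
\[ \P(\zeta<\bs)\le\P(S_x<\bs)\le\liminf_N\P(S^N_x<\bs)\le C\bs/R . \]
As $R$ and $\bs$ are arbitrary, $\zeta=\infty$ a.s.

{\sc Step 2}. Suppose that $I<\infty$. For $u\ge1$ set
\[ q(u)=4\int_{u/2}^\infty\frac{dv}{\varphi(v)}\ge\frac{2u}{\varphi(u)},\qquad \eta(u)=\int_u^\infty q(v)dv . \]
By Fubini's theorem $\eta$ is finite. It is convex, and both $q$ and $\eta$ decrease to $0$. In particular $\varphi(u)/u\to\infty$, so for $x$ large, \eqref{gphi} gives $g_N\le-\varphi/2$ on $[x,\infty)$ for all $N$. By concavity, the generator of the population maps $-\eta$ to a function which is at most $q(u)g_N(u)\le-u$ for $u>x$. Therefore, if $y>x$ and $T_x$ is the hitting time of $x$ by $X^{N,y}$, then $\E\int_0^{T_x}X^{N,y}_tdt\le\eta(x)$. By the strong Markov property and \eqref{RK}, $\int_{T_x}^\infty X^{N,y}_tdt$ has the law of $S^N_x$. It follows that
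\begin{equation}\label{short}
\E\big[S^N_y\wedge\bs-S^N_x\wedge\bs\big]\le\eta(x).
\end{equation}
Split each death clock into two clocks, of rates $d_N$ and $\gamma_j$. Let $\hat Z^N$ be $Z^N$ with the jumps due to the second kind removed. Then $\hat Z^N-Z^N$ is nondecreasing. The $\gamma_j$ appear neither in the drift nor in the jump intensity of $\hat Z^N$, so $\hat Z^N$ satisfies \eqref{basic} even if $f'$ is unbounded. By \eqref{mass}, if the tree visited at time $s$ was begun at time $r$, then
\[ c_NH^N_s\le\frac1N+Z^N_s-Z^N_r\le\frac1N+\hat Z^N_s-\hat Z^N_r . \]
Apply \eqref{basic} to $\hat Z^N$ and the indicator of $(S^N_x\wedge\bs,S^N_y\wedge\bs]$. With \eqref{short}, we get
\[ \E\sup_{[0,\bs]}|H^{N,y}-H^{N,x}|\le C\big(N^{-1}+\eta(x)+\sqrt{\eta(x)}\big). \]
By Proposition \ref{pr:stop} and Fatou's lemma, $H^y-H^x$ obeys the same bound without the term $N^{-1}$. Letting $y\to\infty$ in both bounds, by monotone convergence, we obtain \eqref{tail}.
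\end{proof}

\begin{remark}
If $I<\infty$, for instance if $f(u)=-u^3$, then $\P(\zeta<\infty)>0$, so a convention after $\zeta$ is really needed. Indeed \eqref{short} gives $\E[\zeta\wedge\bs-S_x\wedge\bs]\le\eta(x)$ for all $\bs$, so $\zeta<\infty$ a.s. on $\{S_x<\infty\}$. This event contains $\{S_x<\tau_K\wedge\bs\}$. For $K$ and $\bs$ large the latter has positive probability when $f=0$, and hence for every $f$, by Proposition \ref{pr:uniq} applied to $f_K$.
\end{remark}

\frenchspacing
\begin{thebibliography}{99}

\bibitem{BP} M. Ba and E. Pardoux. Branching processes with interaction and a generalized Ray--Knight theorem. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015), 1290--1313.

\bibitem{BFF} J. Berestycki, M. C. Fittipaldi and J. Fontbona. Ray--Knight representation of flows of branching processes with competition by pruning of L\'evy trees. \emph{Probab. Theory Related Fields} 172 (2018), 725--788.

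\bibitem{Ber} J. Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{Bill} P. Billingsley. \emph{Convergence of Probability Measures}, 2nd ed. Wiley, 1999.

\bibitem{Dr} I. Dram\'e. A new approximation of the height process of a CSBP. arXiv:2003.05329.

\bibitem{DP} I. Dram\'e and E. Pardoux. Approximation of the height process of a continuous state branching process with interaction. \emph{Theory Probab. Math. Statist.} 103 (2020), 3--39. arXiv:1706.06892.

\bibitem{DPS} I. Dram\'e, E. Pardoux and A. B. Sow. Non-binary branching process and non-Markovian exploration process. arXiv:1602.02007.

\bibitem{DLG} T. Duquesne and J.-F. Le Gall. \emph{Random Trees, L\'evy Processes and Spatial Branching Processes}. Ast\'erisque 281, 2002.

\bibitem{LP} V. Le and E. Pardoux. Height and the total mass of the forest of genealogical trees of a large population with general competition. arXiv:1410.5581.

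\bibitem{LePW} V. Le, E. Pardoux and A. Wakolbinger. ``Trees under attack'': a Ray--Knight representation of Feller's branching diffusion with logistic growth. \emph{Probab. Theory Related Fields} 155 (2013), 583--619.

\bibitem{LGLJ} J.-F. Le Gall and Y. Le Jan. Branching processes in L\'evy processes: the exploration process. \emph{Ann. Probab.} 26 (1998), 213--252.

\bibitem{LLZ} P.-S. Li, Z. Li and W. Zhang. Stochastic integral representations for the Ray--Knight theorem of the L\'evy forest. arXiv:2512.06884.

\bibitem{LiPW} Z. Li, E. Pardoux and A. Wakolbinger. The height process of a continuous-state branching process with interaction. \emph{J. Theoret. Probab.} 35 (2022). arXiv:1904.04151.

\bibitem{Lim} V. Limic. A LIFO queue in heavy traffic. \emph{Ann. Appl. Probab.} 11 (2001), 301--331.

\bibitem{NRW} J. R. Norris, L. C. G. Rogers and D. Williams. Self-avoiding random walk: a Brownian motion model with local time drift. \emph{Probab. Theory Related Fields} 74 (1987), 271--287.

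\end{thebibliography}

\end{document}
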